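\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rise}{\mathrm{rise}}
\newcommand{\toll}{\mathrm{toll}}
\newcommand{\cL}{\mathcal{L}}

\title{Chasing Convex Bodies in Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex sets can be chased with a finite competitive ratio in every finite-dimensional normed space. We ask whether this remains true when the linear structure is replaced by convexity of the metric, and linear dimension by topological dimension. We show that it fails, but only by a subpolynomial margin. In every complete $d$-dimensional metric space with a conical geodesic bicombing, $T$ convex requests can be chased with ratio $\exp(O_d((\log T)^{1-1/(d+2)}))$. This covers all Hadamard manifolds and all finite-dimensional complete CAT(0) spaces, with no dependence on curvature. Conversely, there is a compact finite-dimensional space with such a bicombing in which every online algorithm has ratio $\exp(\Omega(\sqrt{\log T}))$, even when all requests are balls.
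\end{abstract}

\section{Introduction}

Let $X$ be a complete metric space, with distances written $|xy|$. A \emph{conical bicombing} selects for every $x,y\in X$ a constant-speed geodesic $\gamma_{xy}:[0,1]\to X$ from $x$ to $y$, in such a way that
\begin{equation}\label{eq:conical}
|\gamma_{xy}(u)\,\gamma_{x'y'}(u)|\le (1-u)|xx'|+u|yy'| \qquad\text{for all } x,y,x',y'\in X,\ u\in[0,1].
\end{equation}
We call $X$, together with such a selection, a \emph{conical space}. This is a standard weak form of nonpositive curvature \cite{DL15}. Banach spaces, Hadamard manifolds, complete CAT(0) and Busemann spaces, and injective metric spaces are all conical. A set is \emph{convex} if it contains $\gamma_{xy}$ whenever it contains $x$ and $y$. A function is \emph{convex} if $f(\gamma_{xy}(u))\le(1-u)f(x)+uf(y)$ always holds. The \emph{dimension} of $X$ is the supremum of the covering dimensions of its compact subsets. For manifolds and finite polyhedral complexes it is the usual dimension.

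In the chasing problem, an online algorithm starts at $x_0\in X$ and receives convex, lower semicontinuous functions $f_1,\dots,f_T:X\to[0,\infty]$, none identically $\infty$. After seeing $f_t$ it picks a point $x_t$. Its cost is
\[
\sum_{t=1}^T \big(|x_{t-1}x_t|+f_t(x_t)\big),
\]
and $\opt$ is the infimum of this sum over all $x_1,\dots,x_T$. Convex body chasing is the case where $f_t$ is $0$ on a closed convex set $K_t$ and $\infty$ elsewhere. An algorithm has \emph{ratio} $\omega(T)$ if its cost on $T$ requests is always at most $\omega(T)\cdot\opt$. The space is \emph{chaseable} if some algorithm has bounded ratio.

Friedman and Linial \cite{FL93} conjectured that Euclidean spaces are chaseable, and suggested that the same might hold in much more general metric spaces. Bubeck, Lee, Li and Sellke \cite{BLLS19} proved the Euclidean conjecture. Finite dimension is necessary already in Hilbert space, and \eqref{eq:conical} is the inequality that makes the offline problem convex. This leads to the following form of the general question.

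\begin{question}\label{q:main}
Is every finite-dimensional conical space chaseable?
\end{question}

We prove that the answer is almost yes, and that it is no.

\begin{theorem}\label{thm:upper}
For every $d$ there is a constant $C_d$ with the following property. Every conical space of dimension at most $d$ has a deterministic online algorithm whose ratio is at most
\[
\exp\Big(C_d\,(\log T)^{1-\frac{1}{d+2}}\Big)
\]
for all $T\ge2$. The algorithm does not need to know $T$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a compact conical space of dimension at most $133$ in which every online algorithm, deterministic or randomized, has ratio at least $2^{\sqrt{\log_2T}-3}$ for all $T\ge16$. This holds even if every request is a closed ball.
\end{theorem}

Thus, in every sufficiently large fixed dimension, the worst-case ratio is $\exp((\log T)^{\Theta(1)})$. It is smaller than every power of $T$ and larger than every power of $\log T$. The dependence on $T$ disappears if the steps are summed with any exponent greater than $1$.

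\begin{theorem}\label{thm:variation}
For every $d$ and $q>1$, every conical space of dimension at most $d$ has an online algorithm for convex body chasing with
\[
\Big(\sum_{t}|x_{t-1}x_t|^q\Big)^{1/q}\le C_{d,q}\cdot\opt .
\]
\end{theorem}

For CAT(0) spaces, Theorem~\ref{thm:upper} gives a dichotomy.

\begin{corollary}\label{cor:cat}
A complete CAT(0) space of finite dimension admits ratio $T^{o(1)}$. In a complete CAT(0) space of infinite dimension, for every $T$ there is a starting point from which every algorithm has ratio at least $\sqrt T/4$.
\end{corollary}

We do not decide whether all finite-dimensional CAT(0) spaces, or all Hadamard manifolds, have bounded ratio. The space in Theorem~\ref{thm:lower} is built from $\ell_\infty$ cells and does not answer that question. We also leave open the exact exponent of $\log T$, and we make no claim about computational efficiency.

\subsection{Motivation}

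Convex body chasing was introduced to learn which geometric features make a family of sets chaseable. In normed spaces, convexity of the metric comes together with linear functionals, affine slices and a translation-invariant volume, and the known algorithms rely on these tools. Theorems~\ref{thm:upper} and~\ref{thm:lower} measure what is left without them. Convexity and dimension alone give a subpolynomial ratio, and every proof of a bounded ratio has to use something more.

There is also a practical reason to leave normed spaces. Positive definite matrices, hyperbolic embeddings and phylogenetic trees are naturally modeled as points of CAT(0) spaces, and many objectives on them are geodesically convex. Guarantees for optimization in such spaces often deteriorate as the curvature becomes more negative, and sometimes they must \cite{CB23}. The bound in Theorem~\ref{thm:upper} involves only the dimension and the number of requests.

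\subsection{Related works}

The Euclidean ratio $2^{O(d)}$ of \cite{BLLS19} was improved to $O(d)$ by Argue, Gupta, Guruganesh and Tang \cite{AGGT21} and by Sellke \cite{Sel20}, whose algorithm works for every norm. Christianson \cite{Chr26} recently proved a lower bound of $\Omega(d)$ for every norm, so the order of the ratio in normed spaces is known. The closest negative result is due to Papazov \cite{Pap23}. He showed that finite doubling or Assouad dimension does not make balls chaseable, in a setting with no convexity assumption on the metric. We know of no earlier subpolynomial bound for Hadamard manifolds of arbitrary dimension.

Our algorithm borrows several ideas. Working in phases at shrinking scales, and recursing when the relevant set becomes thin, comes from \cite{ABCGL19,BLLS19}. Convexity of the work function is used in \cite{AGGT21,Sel20}. What we call stable points are the resting points of the generalized work function algorithm; see \cite{Sit14}. The new ingredient is a substitute for affine slices, described in Section~\ref{sec:pin}. The counterexample uses the tight span of Isbell \cite{Isb64} and Dress \cite{Dre84}. Dress's criterion for its dimension is a relative of tropical rank \cite{DSS05}.

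\subsection{Notation and metric geometry reminders}

We write $\dist_p$ for the function $x\mapsto|px|$, and $B(p,r)$ for the closed ball. By \eqref{eq:conical}, $\dist_p$ is convex, so balls are convex. Also $\gamma_{xy}(u)$ is jointly continuous in $(x,y,u)$, and convex sets are path-connected.

A point $y$ is \emph{stable} for a function $V:X\to\R$ if $V(y)\le V(z)+|yz|$ for all $z\in X$.

\begin{lemma}\label{lem:stable}
Let $V$ be continuous with $V\ge2\,\dist_o$ for some point $o$. Then $V$ has a stable point, and every stable point $y$ satisfies $V(y)\le3\inf V$.
\end{lemma}

\begin{proof}
Existence is Ekeland's variational principle \cite{Eke74}. For every $z$ we have $V(y)\le V(z)+|yo|+|oz|\le\frac32V(z)+\frac12V(y)$.
\end{proof}

The upper bound uses the dimension only through the next lemma.

\begin{lemma}\label{lem:cube}
Let $h:[0,1]^n\to X$ and $g_1,\dots,g_n:X\to\R$ be continuous. Suppose that each $g_j\circ h$ is positive on the face $u_j=0$ and negative on the face $u_j=1$. Then $X$ has dimension at least $n$.
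\end{lemma}

\begin{proof}
Let $Y$ be the image of $h$. Every continuous map $Y\to\R^n$ that is uniformly close enough to $(g_1,\dots,g_n)$ satisfies the same sign conditions, so it has a zero by the Poincar\'e--Miranda theorem. On a compact metric space of dimension less than $n$, every continuous map to $\R^n$ is a uniform limit of continuous maps with no zero \cite[Theorem VI.1]{HW41}. Hence $\dim Y\ge n$.
\end{proof}

A metric space is \emph{hyperconvex} (equivalently, injective) if every family of balls $B(x_i,r_i)$ with $|x_ix_j|\le r_i+r_j$ has a common point. Call a set of disjoint pairs of points a \emph{rigid matching} if its total length is strictly larger than that of every other perfect matching of the same points. Every subset of a rigid matching is rigid. The lower bound uses three known facts.
\begin{enumerate}
\item[(H1)] Every finite metric space $Y$ embeds isometrically in a hyperconvex finite polyhedral complex $E(Y)$, its tight span \cite{Isb64,Dre84}.
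\item[(H2)] If $\dim E(Y)\ge n$, then $Y$ has a rigid matching with $n$ pairs (\cite[Theorem 9]{Dre84}; see also \cite[Section 4]{DL15}).
\item[(H3)] Every hyperconvex space is complete and has a conical bicombing \cite[Proposition 3.8]{Lan13}.
\end{enumerate}

\section{Proof skeleton: following a stable point}\label{sec:skeleton}

In this section and the next, $X$ is a conical space of dimension at most $d$. We first reduce chasing to the problem of staying near a stable point of an increasing convex function. We then give the two operations from which the algorithm is built. One passes to a smaller scale, and the other confines the problem to a thin shell.

\subsection{Target property}

A \emph{task} with \emph{center} $o$ and \emph{budget} $s>0$ is a finite sequence $V_1\le V_2\le\cdots$ of continuous convex functions $X\to\R$, revealed one at a time, such that
\[
V_t\ge2\,\dist_o\qquad\text{and}\qquad\inf V_t<s\qquad\text{for all }t.
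\]
By Lemma~\ref{lem:stable}, every stable point $y$ of $V_t$ satisfies
\begin{equation}\label{eq:stablebound}
V_t(y)<3s\qquad\text{and}\qquad|oy|<3s/2 .
\end{equation}
A \emph{tracker} at \emph{resolution} $\sigma$ is an online rule that, after seeing $V_t$, outputs a point $x_t$ within distance $\sigma$ of some stable point of $V_t$. We fix one such stable point and call it the \emph{witness} at time $t$. The \emph{length} of the tracker is the length of the closed walk $o,x_1,x_2,\dots,o$. Our goal is the following.

\begin{proposition}\label{prop:track}
For $\Lambda\ge3$, every task with budget $s$ has a tracker at resolution $s/\Lambda$ of length at most $R(\Lambda)\,s$, where $R(\Lambda)=\exp\big(c\,(\log\Lambda)^{1-1/(d+2)}\big)$ and $c$ depends only on $d$.
\end{proposition}

\subsection{Stable points of the work function}

The work function is defined by $w_0=\dist_{x_0}$ and
\[
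w_t(x)=\inf_{y}\big(w_{t-1}(y)+f_t(y)+|yx|\big).
\]
It is real-valued and $1$-Lipschitz, and therefore $w_t\ge w_{t-1}$. It is convex, by \eqref{eq:conical} and induction on $t$. Its infimum $\opt_t$ is the offline optimum for the first $t$ requests. So the functions $2w_t$ form a task with center $x_0$ and budget $s$ for as long as $2\,\opt_t<s$.

\begin{lemma}\label{lem:service}
Let $y_0=x_0$, and let $y_t$ be stable for $2w_t$ for $1\le t\le T$. Then $f_t(y_t)<\infty$ for all $t$, and
\[
\sum_{t=1}^Tf_t(y_t)\le3\,\opt+\sum_{t=1}^T|y_{t-1}y_t| .
\]
\end{lemma}

\begin{proof}
Choose $z_n$ with $w_{t-1}(z_n)+f_t(z_n)+|z_ny_t|\to w_t(y_t)$. Stability gives
\[
w_t(y_t)\le w_t(z_n)+\tfrac12|z_ny_t|\le w_{t-1}(z_n)+f_t(z_n)+\tfrac12|z_ny_t| ,
\]
so $z_n\to y_t$. By lower semicontinuity,
\[
f_t(y_t)\le w_t(y_t)-w_{t-1}(y_t)\le w_t(y_t)-w_{t-1}(y_{t-1})+|y_{t-1}y_t| .
\]
Sum over $t$, and use $w_T(y_T)\le3\,\opt$ from Lemma~\ref{lem:stable}.
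\end{proof}

\subsection{Zooming in}

A coarse tracker splits a task into tasks with smaller budgets. The sum of these budgets is controlled by the length of the tracker.

\begin{lemma}\label{lem:zoom}
Let $(P_t)$ be a task with center $o$ and budget $s$. Suppose that it has a tracker at resolution $\sigma\le s/12$, of length $\cL$. Then time can be divided online into $n$ intervals with the following properties. If the $i$th interval starts at time $t_i$, with witness $y_i$, then on that interval
\[
P_t+3\,\dist_{y_i}-P_{t_i}(y_i)
\]
is a task with center $y_i$ and budget $12\sigma$. Moreover $12\sigma n\le7s+6\cL$, and the closed walk $o,y_1,\dots,y_n,o$ has length at most $\cL+2\sigma n$.
\end{lemma}

\begin{proof}
For $t\ge t_i$, stability gives $P_t\ge P_{t_i}\ge P_{t_i}(y_i)-\dist_{y_i}$. So the displayed function is at least $2\,\dist_{y_i}$, and its infimum at time $t_i$ is $0$. Start the next interval at the first time when its infimum is at least $12\sigma$. Evaluating at $y_{i+1}$ then gives
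\[
12\sigma\le P_{t_{i+1}}(y_{i+1})-P_{t_i}(y_i)+3|y_iy_{i+1}| .
\]
Each witness is within $\sigma$ of the tracker. Summing over $i$ and using \eqref{eq:stablebound}, we get
\[
12\sigma(n-1)\le3s+3\cL+6\sigma(n-1).
\]
Hence $12\sigma n\le6s+6\cL+12\sigma\le7s+6\cL$. The bound on the walk follows from the triangle inequality.
\end{proof}

\subsection{Pinning a distance}\label{sec:pin}

In a normed space one lowers the dimension by restricting to a hyperplane. A conical space may have no convex hypersurfaces of this kind. We use spheres instead, and confine a task near the sphere $\dist_p=a$ by adding the \emph{pin} $\theta\,|\dist_p-a|$ with a large weight $\theta$. Binary search shows that few radii are needed.

\begin{lemma}\label{lem:pin}
Let $(U_t)$ be a task with budget $s$, let $p\in X$, and let $\theta\ge1$. Time can be divided online into at most $1+\log_2\theta$ intervals, each with a number $a$, so that throughout each interval
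\[
\inf\big(U_t+\theta\,|\dist_p-a|\big)<2s .
\]
\end{lemma}

\begin{proof}
The sets $\{U_t<s\}$ are nonempty, convex, decreasing in $t$, and of diameter at most $s$. Their images under $\dist_p$ are therefore decreasing intervals $A_t\subseteq\R$ of length at most $s$. Let $a$ be the midpoint of the current $A_t$, and keep this value as long as $A_t$ meets $[a-s/\theta,\,a+s/\theta]$. During that time the required inequality holds. If $a$ has to be replaced, then the interval used to choose it had length more than $2s/\theta$, and the current interval is at most half as long. So there are at most $\log_2\theta$ replacements.
\end{proof}

A pin is not convex. However, the function
\begin{equation}\label{eq:reserve}
r\longmapsto J\theta r+\theta\sum_{i}|r-a_i|
\end{equation}
is convex and nondecreasing as long as the sum has at most $J$ terms, so its composition with $\dist_p$ is convex. We may therefore add $J\theta\,\dist_p$ to a task once, and afterwards pin it at $J$ successive scales. This multiplies the budget by $O(J\theta)$ only once, rather than by $\theta$ at every scale.

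\section{Induction on the number of thin directions}\label{sec:induction}

A pin of weight $\theta$ makes the relevant set look lower-dimensional over a range of scales of ratio about $\theta$. Within that range we recurse, and at its end we zoom in and pin again. The bound in Proposition~\ref{prop:track} comes from balancing the single loss $J\theta$ against the losses of the $J$ recursive calls.

\subsection{Thin sets}

Let $D=4^{d+2}$. A set $C$ is \emph{$m$-thin at precision $\eta$} if there are convex sets $X=C_0\supseteq C_1\supseteq\dots\supseteq C_m\supseteq C$, points $p_j\in C_{j-1}$, and numbers $a_j$ and $0<\eta_1\le\dots\le\eta_m\le\eta$, such that for $1\le j\le m$
\[
a_j\ge D\eta_j\qquad\text{and}\qquad|\dist_{p_j}-a_j|\le\eta_j\ \text{ on }C_j .
\]
Every set is $0$-thin.

\begin{lemma}\label{lem:thin}
No nonempty set is $(d+1)$-thin, at any precision.
\end{lemma}

\begin{proof}
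Suppose otherwise. Put $n=d+1$ and $r_j=4^j\eta_j$, and fix $z_n\in C_n$. Given $u\in[0,1]^n$, define $z_{n-1},\dots,z_0$ in turn: $z_{j-1}$ is the point of $\gamma_{z_jp_j}$ at distance $u_jr_j$ from $z_j$. By induction $z_j\in C_j$, since $z_j,p_j\in C_{j-1}$ and $C_{j-1}$ is convex. The definition makes sense because $|z_jp_j|\ge a_j-\eta_j\ge r_j$. The map $h(u)=z_0$ is continuous.

We have $|z_{j-1}p_j|=|z_jp_j|-u_jr_j$ and $|z_0z_{j-1}|\le\sum_{i<j}r_i$. For $g_j=\dist_{p_j}-a_j+r_j/2$ this gives
\[
\big|g_j(h(u))-(\tfrac12-u_j)r_j\big|\le\eta_j+\sum_{i<j}r_i\le\frac{4^j-1}{3}\,\eta_j<\frac{r_j}{2}.
\]
Lemma~\ref{lem:cube} now shows that $X$ has dimension at least $d+1$, a contradiction.
\end{proof}

\subsection{The recursive tracker}

For $0\le m\le d$ put
\[
\kappa_m=7^{d+1-m},\qquad\beta_m=1-\frac{1}{d-m+2}.
\]
A task $(V_t)$ with budget $s$ has \emph{rank $m$ at resolution $\sigma$} if the convex set $\{V_1\le\kappa_ms\}$ is $m$-thin at precision $\sigma/(2D)$. This depends only on the first function of the task. By \eqref{eq:stablebound}, the set contains every stable point of every $V_t$. All tasks have rank $0$, so Proposition~\ref{prop:track} is the case $m=0$ of the next statement.

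\begin{proposition}\label{prop:rank}
For $0\le m\le d$ there is a constant $c_m$, depending only on $d$ and $m$, such that the following holds for all $\Lambda\ge3$. Every task with budget $s$ and rank $m$ at resolution $\sigma$, where $1\le s/\sigma\le\Lambda$, has a tracker at resolution $\sigma$ of length at most $R_m(\Lambda)\,s$, where
\[
R_m(\Lambda)=\exp\big(c_m(\log\Lambda)^{\beta_m}\big).
\]
\end{proposition}

\begin{proof}
We use downward induction on $m$. Let $(V_t)$ be the task, let $o$ be its center, and let $C=\{V_1\le\kappa_ms\}$. Fix a point $p$ with $V_1(p)<s$. Then $p\in C$ and $|op|<s/2$.

Suppose that $m=d$. If some $z\in C$ had $|pz|\ge\sigma/2$, then $\{z\}$ would be $(d+1)$-thin, with $p_{d+1}=p$, $a_{d+1}=|pz|$ and $\eta_{d+1}=\sigma/(2D)$. This contradicts Lemma~\ref{lem:thin}. So staying at $p$ is a tracker, of length at most $s$.

Now let $m<d$. It suffices to treat $\Lambda$ larger than a constant depending on $d$, since smaller values are then covered by increasing $c_m$.

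\medskip\noindent\emph{Parameters.} Put $L=\log\Lambda$ and
\[
W=\exp(L^{\beta_m}),\qquad J=\lceil L^{1-\beta_m}\rceil+3,\qquad\theta=48D\kappa_0W,
\]
\[
s_j=7J\theta s\,W^{-j},\qquad\sigma_j=\max(s_{j+1}/12,\ \sigma).
\]
Let $j^*$ be the first $j\ge0$ with $\sigma_j=\sigma$. For large $\Lambda$ we have $W\ge2$ and $7J\theta\le W^3$. Since $W^J\ge\Lambda W^3$, it follows that $j^*+1\le J$. For $j\le j^*$ we also have $\sigma_j\le s_j\le12W\sigma_j$.

\medskip\noindent\emph{Construction.} We define tasks of levels $0,\dots,j^*$, where a task of level $j$ has budget $s_j$. The only task of level $0$ is
\[
6J\theta\,V_t+J\theta\,\dist_p ,
\]
with center $o$. Its infimum is less than $s_0$, because every $z$ with $V_t(z)<s$ has $|pz|<s$. A task $(U_t)$ of level $j$ is processed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:pin} with $p$ and $\theta$. On each resulting interval, form the \emph{pinned task} $P_t=U_t+\theta|\dist_p-a|$. It has the same center as $(U_t)$ and budget $2s_j$.
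\item Run a tracker for each pinned task, at resolution $\sigma_j$. This tracker is constructed below.
\item If $j=j^*$, output the points of this tracker. Otherwise apply Lemma~\ref{lem:zoom}. The tasks it produces have budget $12\sigma_j=s_{j+1}$, and they are the tasks of level $j+1$.
\end{enumerate}
All of this is online: at each time the levels are updated from top to bottom. Unrolling the construction, a pinned task of level $j$ has the form
\begin{equation}\label{eq:form}
P_t=6J\theta\,V_t+J\theta\,\dist_p+\theta\sum_{i=0}^{j}|\dist_p-a_i|+3\sum_{i=1}^{j}\dist_{o_i}-e ,
\end{equation}
where $a_i$ and $o_i$ are the current radius and center at level $i$. By \eqref{eq:stablebound}, the constant $e$ is at most $6(s_0+\dots+s_{j-1})\le12s_0$. Since $j+1\le J$, the observation about \eqref{eq:reserve} shows that $P_t$ is convex. So it is indeed a task.

The function $P_t-6J\theta V_t$ is $(2J\theta+3J)$-Lipschitz, and $1+2J\theta+3J\le6J\theta$. Hence every stable point of $P_t$ is stable for $V_t$. The output is therefore a tracker for $(V_t)$ at resolution $\sigma_{j^*}=\sigma$.

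\medskip\noindent\emph{The tracker in Step 2.} Let $P$ be the first function of a pinned task of level $j$. Put $C'=\{P\le2\kappa_{m+1}s_j\}$ and $\eta'=\sigma_j/(2D)$. For $z\in C'$, equation \eqref{eq:form} gives $6J\theta V_1(z)\le(2\kappa_{m+1}+12)s_0$. Therefore
\[
V_1(z)\le\tfrac76(2\kappa_{m+1}+12)\,s\le\kappa_ms ,
\]
which shows that $C'\subseteq C$. Since the task of level $j$ is nonnegative, on $C'$ we also have
\[
|\dist_p-a_j|\le\frac{2\kappa_0s_j}{\theta}=\frac{s_{j+1}}{24D}\le\eta' .
\]
There are two cases.

If $a_j\ge D\eta'$, append $C'$, $p$, $a_j$ and $\eta'$ to the data showing that $C$ is $m$-thin. This is allowed because $p\in C$ and $\eta'\ge\sigma/(2D)$. So the pinned task has rank $m+1$ at resolution $\sigma_j$. By induction it has a tracker of length at most $2s_jR_{m+1}(24W)$.

If $a_j<D\eta'$, then $C'$ lies within distance $(D+1)\eta'\le\sigma_j$ of $p$. So staying at $p$ is a tracker. By \eqref{eq:stablebound} its length is at most $2(3s_j+\sigma_j)\le10s_j$.

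In both cases the length is at most $2s_jR'$, where $R'=\max(5,R_{m+1}(24W))$.

\medskip\noindent\emph{Total length.} Let $M_j\ge1$ be such that the points output during any task of level $j$ form, with its center, a closed walk of length at most $M_js_j$. We may take $M_{j^*}=2R'(1+\log_2\theta)$. For $j<j^*$, consider one pinned task. Lemma~\ref{lem:zoom} divides it into $n$ tasks, with $ns_{j+1}\le26R's_j$. We visit their centers in order and insert their closed walks. The resulting length is at most
\[
2R's_j+\tfrac16ns_{j+1}+ns_{j+1}M_{j+1}\le34R'M_{j+1}s_j .
\]
So we may take $M_j=34R'(1+\log_2\theta)M_{j+1}$. The length of the whole tracker is then at most
\[
7J\theta\,\big(34R'(1+\log_2\theta)\big)^J\,s .
\]
The logarithm of the coefficient of $s$ is
\[
O\big(L^{\beta_m}\big)+O\big(L^{1-\beta_m}\big)\cdot O\big(L^{\beta_m\beta_{m+1}}\big),
\]
with constants depending only on $d$. Since $1-\beta_m+\beta_m\beta_{m+1}=\beta_m$, the induction is complete.
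\end{proof}

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:variation} and Corollary~\ref{cor:cat}}

While $\opt_t=0$, the point $x_0$ minimizes $w_t$ and is stable for $2w_t$. Both algorithms below stay at $x_0$ during that time, and divide the remaining time into epochs.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
An epoch that starts at time $\tau$ lasts as long as $\opt_t<2\,\opt_\tau$ and $t<2\tau$. During it, $(2w_t)$ is a task with center $x_0$ and budget $s=4\,\opt_\tau$. Run the tracker of Proposition~\ref{prop:track} with $\Lambda=3\tau$, and play its witnesses. There are at most $\tau$ of them, each within $s/(3\tau)$ of the tracker. So the closed walk from $x_0$ through the points played has length at most $(R(3T)+1)s$.

The epochs that end because the optimum has doubled have budgets summing to at most $4\,\opt$. There are at most $1+\log_2T$ other epochs, each with budget at most $4\,\opt$. The total movement is therefore at most
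\[
4(2+\log_2T)\,(R(3T)+1)\,\opt .
\]
Lemma~\ref{lem:service} bounds the service cost, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
Now an epoch ends only when the optimum doubles. Since $q>1$, we can fix $W\ge2$ with $52W\,R(48W)\le W^q/2$. Within an epoch of budget $s=4\,\opt_\tau$, let $(2w_t)$ be the task of level $0$, and put $s_j=sW^{-j}$.

Given a task $(U_t)$ of level $j$, with budget $s_j$, track $(4U_t)$ at resolution $s_{j+1}/12$ using Proposition~\ref{prop:track}. Then apply Lemma~\ref{lem:zoom}. This gives at most $52W\,R(48W)$ tasks of level $j+1$, each with budget $s_{j+1}$. So there are at most $(W^q/2)^j$ tasks of level $j$ in all. A function of level $j+1$ differs from $4U_t$ by a $3$-Lipschitz function, so its stable points are stable for $U_t$.

At the $i$th step of the epoch, play a stable point of the current task of level $i$. This point is stable for $2w_t$, so it lies in the requested set by Lemma~\ref{lem:service}. For $i\ge2$, let $j\le i-1$ be the deepest level whose task is the same at steps $i-1$ and $i$. By \eqref{eq:stablebound}, the move at step $i$ has length at most $3s_j$. Either $j=i-1$, or a task of level $j+1$ starts at step $i$. The first move of the epoch has length at most $3s$. Hence the $q$th powers of the moves in the epoch sum to at most
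\[
\sum_{j\ge0}(3s_j)^q+\sum_{j\ge0}(W^q/2)^{j+1}(3s_j)^q=O_{d,q}(s^q).
\]
The budgets of successive epochs at least double and never exceed $4\,\opt$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
The first statement is Theorem~\ref{thm:upper}. For the second we adapt the hypercube argument of \cite{FL93}. By Kleiner \cite[Theorem A]{Kle99}, a complete CAT(0) space of infinite dimension contains a $(1+\varepsilon)$-bi-Lipschitz image of a nonempty open subset of $\R^T$, for every $T$ and $\varepsilon>0$. After rescaling the metric, it therefore contains copies of the points $0$, $\pm2Te_i$ and $v\in\{-1,1\}^T$, with all distances correct up to an additive error of $1/4$.

Start at $0$ and choose $v$ uniformly at random. At time $i$, request the ball of radius $2T-1/2$ around $2Tv_ie_i$. The two possible balls are at distance at least $3/4$, so the expected move is at least $3/8$. The Euclidean distance from $v$ to $2Tv_ie_i$ is at most $2T-3/4$. So the copy of $v$ lies in every request, and $\opt\le\sqrt T+1/4$. The ratio is at least $\frac38T/(\frac54\sqrt T)\ge\sqrt T/4$.
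\end{proof}

\section{A finite-dimensional space that is not chaseable}\label{sec:lower}

The requests will be balls indexed by the nodes of a binary tree of depth $N$. We prescribe the distances between these balls in terms of a function $\ell$ on time intervals, and let the tight span supply the space. The online cost will be at least $\sum_t\ell(t,t+1)$, and the offline cost at most $\ell(0,N)$.

The largest rise of a sawtooth function separates these two quantities. On its own it would produce a space of large dimension, because the sawtooth crosses the same values many times. We repair this by charging a very small toll for every drop.

\subsection{The sawtooth}

Fix $k\ge1$ and put $b=2^{k+1}$. A \emph{block of height $0$} is a single step $+1$. For $h\ge1$, a \emph{block of height $h$} consists of $b$ blocks of height $h-1$, then one step $-b^h$, then $b$ more blocks of height $h-1$. The middle step is called a \emph{drop of height $h$}, and its \emph{size} is $b^h$. By induction, the partial sums along a block of height $h$ start at their minimum and end at their maximum, which is larger by $b^h$.

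Let $\varphi(0),\dots,\varphi(N)$ be the partial sums along one block of height $k$. It has $(2b)^k$ steps $+1$, and
\[
N\le2(2b)^k=2^{(k+1)^2}.
\]
Its drops have total size $\sum_{h=1}^k(2b)^{k-h}b^h<2^kb^k$. For integers $0\le s\le t\le N$ define
\begin{align*}
\rise(s,t)&=\max_{s\le u\le u'\le t}\big(\varphi(u')-\varphi(u)\big),\\
\toll(s,t)&=\frac2b\cdot\big(\text{total size of the drops among steps }s+1,\dots,t\big),\\
\ell(s,t)&=\rise(s,t)+\toll(s,t).
\end{align*}
We also write $\ell(I)$ for $I=[s,t]$. The function $\ell$ is nonnegative and monotone under inclusion, and $\toll$ is additive. By the counts above,
\begin{equation}\label{eq:gap}
\ell(0,N)\le2b^k\qquad\text{and}\qquad\sum_{t=0}^{N-1}\ell(t,t+1)\ge2^kb^k .
\end{equation}

We need one exchange inequality for overlapping intervals, and one for disjoint intervals.

\begin{lemma}\label{lem:overlap}
Fix a time $c$. The intervals containing $c$ can be divided into three types so that any two intervals $[s,t]$ and $[s',t']$ of the same type satisfy
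\[
\ell(s,t')+\ell(s',t)\ge\ell(s,t)+\ell(s',t').
\]
\end{lemma}

\begin{proof}
For $s\le c\le t$ we have $\toll(s,t)=\toll(s,c)+\toll(c,t)$ and
\[
\rise(s,t)=\max\Big\{\rise(s,c),\ \ \rise(c,t),\ \ \max_{[c,t]}\varphi-\min_{[s,c]}\varphi\Big\}.
\]
So $\ell(s,t)$ is the maximum of three expressions, each a function of $s$ plus a function of $t$. Let the type of $[s,t]$ be an expression attaining the maximum. For two intervals of the same type, that expression bounds the left side of the inequality from below and equals the right side.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Among any $23$ intervals of positive length with disjoint interiors, there are three, $I,I',I''$, such that the smallest interval $H$ containing them satisfies
\[
\ell(H)\ge\ell(I)+\ell(I')+\ell(I'').
\]
\end{lemma}

\begin{proof}
In each interval $I$ fix times $u(I)\le u'(I)$ attaining its rise. Write $I\prec I'$ if $I$ comes before $I'$ and $\varphi(u'(I))\le\varphi(u(I'))$. This is a strict partial order. If $I\prec I'\prec I''$, then the rise of $H$ is at least the sum of the three rises. The same holds for the tolls, and we are done.

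Otherwise the $23$ intervals split into two antichains. So we find $12$ of them, $I_1,\dots,I_{12}$ in time order, with
\begin{equation}\label{eq:anti}
\varphi(u(I_j))<\varphi(u'(I_i))\qquad\text{whenever }i<j.
\end{equation}
We use the following observation twice.
\begin{quote}
$(*)$ If $i+2\le j$, and there is no drop of height greater than $h$ from the start of $I_i$ to the end of $I_j$, then $I_{i+1},\dots,I_{j-1}$ lie in a single block of height $h$.
\end{quote}
Indeed, that stretch of time is covered by consecutive blocks of height $h$, each starting at its minimum and ending at its maximum. If an endpoint $\tau$ of one of these blocks lay in $[u'(I_i),u(I_j)]$, we would have $\varphi(u'(I_i))\le\varphi(\tau)\le\varphi(u(I_j))$. This contradicts \eqref{eq:anti}.

By \eqref{eq:anti} there is a drop between the end of $I_1$ and the start of $I_{12}$. Let $\Delta$ be a highest such drop, and let $h$ be its height. By $(*)$, the eight intervals $I_3,\dots,I_{10}$ lie in one block of height $h$. This block has only one drop of height $h$, so four consecutive intervals among the eight lie on the same side of that drop. By $(*)$ again, the middle two of these four, say $I_i$ and $I_{i+1}$, lie in one block of height $h-1$. Each of them has rise at most $b^{h-1}$, and neither contains $\Delta$.

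If $\Delta$ comes before $I_{i+1}$, take $I_1$ as the third interval. Otherwise take $I_{12}$. In both cases $\Delta$ lies in $H$ but in none of the three intervals. The rise of $H$ is at least the rise of the third interval. The toll of $\Delta$ is $2b^{h-1}$, which pays for the rises of $I_i$ and $I_{i+1}$.
\end{proof}

\subsection{The space and its dimension}

Let $Y_k$ be the set of binary strings of length at most $N$, and write $n(v)$ for the length of a string $v$. If one of $v,w$ is a prefix of the other, put $G(v,w)=0$. Otherwise let $s$ be the length of their longest common prefix, and put
\[
G(v,w)=\ell(s,n(v))+\ell(s,n(w)).
\]
Let $M=2b^k$, and define $|vw|=2M+G(v,w)$ for $v\ne w$. By \eqref{eq:gap} these distances lie in $[2M,4M]$, so they form a metric.

\begin{lemma}\label{lem:dim}
The tight span $E(Y_k)$ has dimension at most $133$.
\end{lemma}

\begin{proof}
By (H2), it suffices to show that a rigid matching has at most $133$ pairs. The term $2M$ contributes equally to all perfect matchings of the same points, so we compare matchings by their $G$-weight. Each step below re-pairs a few points without lowering this weight, which contradicts rigidity.

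At most one pair has weight $0$, since two such pairs could be re-paired. Discard it if it exists. Each remaining pair $\{v_i,w_i\}$ splits at its longest common prefix $c_i$, of length $s_i$.

Suppose that neither of $c_i,c_j$ is a prefix of the other. Then the pairs $\{v_i,v_j\}$ and $\{w_i,w_j\}$ split earlier than both, and their total weight is no smaller by monotonicity of $\ell$. Suppose next that $c_i=c_j$. Then exchanging the two strings that extend $c_i0$ leaves the weight unchanged. So the $c_i$ are distinct and form a chain of prefixes. Number them so that $s_1<\dots<s_r$. We must show that $r\le132$.

For $i<r$, name the two strings so that $v_i$ agrees with $c_r$ in position $s_i+1$ and $w_i$ does not. Name the last pair arbitrarily. Put $t_i=n(v_i)$, $I_i=[s_i,t_i]$ and $\alpha_i=\ell(s_i,n(w_i))$. The $i$th pair has weight $\alpha_i+\ell(I_i)$. For $i<j$ we have
\begin{equation}\label{eq:cross}
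G(w_i,v_j)=\alpha_i+\ell(s_i,t_j)\qquad\text{and}\qquad G(w_i,w_j)\ge\alpha_i+\alpha_j .
\end{equation}

\medskip\noindent\emph{No point lies in the interiors of seven of the intervals $I_i$.} Otherwise three of these seven, with indices $i<j<j'$, have the same type in Lemma~\ref{lem:overlap}, applied with $c$ equal to the largest of their left endpoints. The string $v_i$ cannot agree both with $w_j$ in the first $s_j+1$ positions and with $w_{j'}$ in the first $s_{j'}+1$ positions, because $w_j$ and $w_{j'}$ differ in position $s_j+1$. Let $l\in\{j,j'\}$ be an index for which the agreement fails. Since $t_i>s_l$, the strings $v_i$ and $w_l$ split after a common prefix of length at most $s_l$. So $G(v_i,w_l)\ge\ell(s_l,t_i)+\alpha_l$. By \eqref{eq:cross} and Lemma~\ref{lem:overlap},
\[
G(w_i,v_l)+G(v_i,w_l)\ge\alpha_i+\alpha_l+\ell(s_i,t_l)+\ell(s_l,t_i)\ge\alpha_i+\alpha_l+\ell(I_i)+\ell(I_l),
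\]
a contradiction.

\medskip\noindent\emph{No $23$ of the intervals $I_i$ have disjoint interiors.} Otherwise Lemma~\ref{lem:disjoint} gives $i<j<l$ with $\ell(s_i,t_l)\ge\ell(I_i)+\ell(I_j)+\ell(I_l)$. By \eqref{eq:cross}, the pairs $\{w_i,v_l\}$, $\{w_j,w_l\}$ and $\{v_i,v_j\}$ have total weight at least
\[
\alpha_i+\alpha_j+\alpha_l+\ell(s_i,t_l).
\]
This is at least the weight of the three original pairs, again a contradiction.

\medskip
By the first statement, greedy coloring divides the intervals into six families, each with disjoint interiors. By the second, each family has at most $22$ members. Hence $r\le132$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

For all $v,w\in Y_k$ we have $G(v,w)\le\ell(0,n(v))+\ell(0,n(w))$. By hyperconvexity there is therefore a point $o\in E(Y_k)$ with
\[
|ov|\le M+\ell(0,n(v))\qquad\text{for all }v\in Y_k .
\]
Start the chase at $o$. Choose a string of length $N$ uniformly at random. At time $t$ request the ball $B(v,M)$, where $v$ is the prefix of length $t$.

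The centers of any two requested balls are at distance $2M$, and each center is within $M+\ell(0,N)$ of $o$. By hyperconvexity, the requested balls have a common point in $B(o,\ell(0,N))$. So $\opt\le2b^k$.

Given the prefix $v$ of length $t$, the two possible next requests have centers $v0$ and $v1$, at distance $2M+2\ell(t,t+1)$. The distances from any point to these two balls add up to at least $2\ell(t,t+1)$. So every online algorithm pays at least $\ell(t,t+1)$ in expectation at this step. By \eqref{eq:gap}, its expected total cost is at least $2^kb^k$, and its ratio on $N$ requests is at least $2^{k-1}$. This argument applies in any metric space that contains $E(Y_k)$ isometrically.

To obtain one space for all $k$, rescale $E(Y_k)$ to have diameter $2^{-k}$, and glue all these spaces at their points $o$. The resulting space $X$ is compact. It has dimension at most $133$, by Lemma~\ref{lem:dim} and the countable sum theorem for dimension \cite{HW41}.

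The space $X$ is also hyperconvex. Consider balls $B(x_i,r_i)$ with $|x_ix_j|\le r_i+r_j$. If they all contain $o$, we are done. Otherwise one of them misses $o$; let $E$ be the piece containing its center. Every ball centered outside $E$ then contains $o$, and meets $E$ in the ball of radius $r_i-|x_io|$ around $o$. The resulting balls of $E$ satisfy the same pairwise inequalities, so they have a common point. By (H3), $X$ is a conical space, and its balls are convex.

Finally, given $T\ge16$, take $k=\lfloor\sqrt{\log_2T}\rfloor-1$. Then $N\le T$, and we repeat the last request until there are $T$ requests. The ratio is at least $2^{k-1}\ge2^{\sqrt{\log_2T}-3}$. \qed

\end{document}
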